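\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}

\title[Ultrafilters, decidability and monadic logic]{Non-principal ultrafilters, decidability and the monadic theory of the natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the decision problem for B\"uchi's monadic second-order theory of $(\Nat,<)$ extended by a predicate for a non-principal ultrafilter.

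Let $L(\U)$ be the linear order formed by the interval partitions of $\Nat$ modulo an ultrafilter $\U$. We prove that the monadic theory of $(\Nat,<,\U)$ is determined by, and Turing equivalent to, the first-order theory of $L(\U)$ together with the residue classes that belong to $\U$. Under $\CH$ every complete theory of linear orders with a greatest element occurs.

It follows that one can decide whether $\ZFC$ proves that a given sentence holds for all non-principal ultrafilters. It also follows that, if there is a Q-point, then B\"uchi's theory has a decidable extension by a predicate that is not Borel.
\end{abstract}

\maketitle

The subject of this paper is the monadic second-order theory of $(\Nat,<)$ with an added predicate for a non-principal ultrafilter. Without the predicate the theory is decidable \cite{Buchi}, and since the 1960s it has been asked what can be added without losing decidability. For quantifiers that describe asymptotic behaviour the known results follow a pattern, pointed out in \cite{BKSZ}: the addition either defines nothing new or makes the theory undecidable. We determine what happens for ultrafilters.

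Let $\U$ be a non-principal ultrafilter on $\Nat$ and let $\Th(\U)$ be the monadic theory of $(\Nat,<)$ with the predicate ``$Z\in\U$''. For $p\ge1$ let $r_\U(p)$ be the unique $r<p$ with $p\Nat+r\in\U$. Identify two partitions of $\Nat$ into finite intervals if they agree on a set in $\U$. Refinement orders the resulting classes linearly, and we call this order $L(\U)$.

Our results are the following.
\begin{itemize}
\item Every monadic sentence about $\U$ translates effectively into a statement about one value of $r_\U$ and first-order properties of $L(\U)$. Hence $\Th(\U)$ is decidable if and only if $r_\U$ is computable and $L(\U)$ has a decidable first-order theory.
\item Under $\CH$ the order $L(\U)$ can have any first-order theory of a linear order with a greatest element, independently of $r_\U$.
\item There is an algorithm that decides whether $\ZFC$ proves that a sentence holds for all non-principal ultrafilters. Under $\CH$ it decides whether the sentence does hold for all of them.
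\end{itemize}

If a Q-point exists, for instance under $\CH$ or Martin's axiom, we obtain an ultrafilter with a decidable theory. The quantifier ``for $\U$-almost all $n$'' then breaks the pattern described above. It defines a non-Borel set, so it cannot be simulated by unary predicates on numbers, and yet the theory stays decidable. We know of no earlier decidable extension of B\"uchi's theory by a non-Borel predicate.

The classification is a theorem of $\ZFC$, but our examples of single ultrafilters with a decidable theory need a further hypothesis. We leave open whether $\ZFC$ alone provides one, see Remark~\ref{rem:open}.

\subsubsection*{Comparison to related results}
Elgot and Rabin \cite{ER} showed that several unary predicates on numbers can be added to B\"uchi's theory, and such predicates have since been characterized, see \cite{RT}. All properties of sets definable in these extensions are Borel.

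The unbounding quantifier leads to undecidability \cite{BPT}, and so does the single predicate ``$Z$ has unbounded gaps'' \cite{BDGPS}. The probability quantifier is undecidable as well, whereas the category quantifier can be eliminated \cite{MSM}. Recent results of the same two kinds are in \cite{CR} and \cite{KNPS}. The closest work is that of Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche \cite{BKSZ}. They take up the problem of classifying the languages of infinite words that can be added, and prove that every non-regular language with a neutral letter yields an undecidable logic. An ultrafilter has no neutral letter, so their theorem does not apply. We have not found the case of ultrafilters singled out or treated in the literature.

Our reduction is a composition theorem in the style of Shelah \cite{Shelah}. Its combinatorial tools are Ramsey's theorem, used as in \cite{Buchi}, and Simon's factorization forests \cite{Simon}. In the proof the ultrafilter is replaced by a partial object that is extended once for each layer of the syntax. Kreuzer \cite{Kreuzer} uses this technique to eliminate ultrafilters from proofs, with filters on countable algebras as the partial objects. Ours are finite, which is what gives an algorithm.

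The elements of $L(\U)$ correspond to the monotone finite-to-one images of $\U$, which are familiar from the study of near coherence \cite{Blass86}. Blass \cite{Blass74} and Laflamme \cite{Laflamme} constructed ultrafilters with prescribed chains of images from sets containing large finite blocks and trees. We adapt their method to saturated orders.

\subsection*{Logical system}

We work in $\ZFC$. \emph{Ultrafilter} always means non-principal ultrafilter on $\Nat$. When $\U$ is fixed, \emph{for almost all $n$} means for all $n$ in some member of $\U$.

Variables range over subsets of $\Nat$. The atomic formulas are
\[
Z\subseteq Z',\qquad Z\lhd Z',\qquad Z\in\U,
\]
where $Z\lhd Z'$ says that some element of $Z$ is smaller than some element of $Z'$. Formulas are built with $\neg$, $\wedge$ and $\exists Z$. Singletons are definable from inclusion, so this is equivalent to the usual presentation with number variables. We identify an assignment to $Z_1,\dots,Z_k$ with a word $w\in\Sigma^\omega$ over the alphabet $\Sigma=\{0,1\}^k$.

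\begin{definition}[partitions, levels]\label{def:level}
A \emph{partition} is an infinite set $X\subseteq\Nat$ with $0\in X$. Its \emph{blocks} are the intervals $[x,y)$ between consecutive elements $x<y$ of $X$. The block containing $n$ is denoted by $X(n)$. Two partitions \emph{agree on} a set $A$ if they induce the same equivalence relation on $A$.

Fix an ultrafilter $\U$. We write $X\le Y$ if
\[
\exists A\in\U\ \forall x,y\in A\ \big(Y(x)=Y(y)\rightarrow X(x)=X(y)\big).
\]
This is a preorder, with associated relations $\equiv$ and $<$. Thus $X\equiv Y$ if and only if $X$ and $Y$ agree on a member of $\U$. The $\equiv$-class $[X]$ is the \emph{level} of $X$, and $L(\U)$ is the ordered set of levels.

We also allow $\{0\}$ as an \emph{improper} partition. Its only block is $\Nat$, and its level $-\infty$ is placed below all elements of $L(\U)$.
\end{definition}

\begin{lemma}\label{lem:basic}
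Let $X,Y,Z$ be partitions. In (b) and (c) the partition $X$ may be improper.
\begin{enumerate}[label=(\alph*)]
\item $L(\U)$ is a linear order with greatest element $\top=[\Nat]$. If $X\subseteq Y$ then $X\le Y$. If $X\le Y$ then $X\cup Y\equiv Y$.
\item If $X\subseteq Y$ and $X\le Z\le Y$, then there is $Z'\equiv Z$ with $X\subseteq Z'\subseteq Y$.
\item Let $X\subseteq Y$, $X<Y$ and $k\in\Nat$. For almost all $n$ the block $X(n)$ contains at least $k$ blocks of $Y$ on each side of $Y(n)$.
\item If $g\colon\Nat\to\Nat$ is strictly increasing and $g(\U)=\{A\mid g^{-1}(A)\in\U\}$, then $L(g(\U))\cong L(\U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) To compare $X$ and $Y$ we may assume by symmetry that the set $A=\{n\mid\min X(n)\le\min Y(n)\}$ is in $\U$. If $x<y$ are in $A$ and $Y(x)=Y(y)$, then $\min X(y)\le\min Y(y)\le x$. So $X(x)=X(y)$, and $X\le Y$. If $X\subseteq Y$ then each $Y$-block lies in an $X$-block, so $X\le Y$. In particular $[\Nat]$ is greatest. Finally $(X\cup Y)(n)=X(n)\cap Y(n)$, so $X\cup Y$ and $Y$ agree on any set that witnesses $X\le Y$.

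(b) Let $A$ witness $Z\le Y$. If $x<y$ are consecutive elements of $A$ with $Z(x)\ne Z(y)$, then $x<\min Y(y)\le y$. Let $W$ consist of $0$ and all these numbers $\min Y(y)$. Then $W\subseteq Y$ is a partition that agrees with $Z$ on $A$. By (a) we can take $Z'=X\cup W$.

(c) This is clear for $X=\{0\}$. If it fails for a proper $X$, then on one of the sides the number of $Y$-blocks is constant on some $A\in\U$. For $x,y\in A$ the equation $X(x)=X(y)$ then implies $Y(x)=Y(y)$. This gives $Y\le X$, a contradiction.

(d) The level of a partition with respect to $g(\U)$ depends only on the traces of its blocks on the range of $g$. The preimages of these traces under $g$ give exactly the partitions of $\Nat$, and this correspondence preserves and reflects $\le$.
\end{proof}

The relation $X\le Y$ is definable in our logic. So $L(\U)$ is interpretable in $(\Nat,<,\U)$, uniformly in $\U$. Each statement $r_\U(p)=r$ can be expressed as well. The main theorem says that sentences express nothing else.

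\begin{theorem}[Reduction]\label{thm:main}
There is an algorithm which, given a sentence $\varphi$, returns a number $p\ge1$ and first-order sentences $\varphi_0,\dots,\varphi_{p-1}$ in the language of linear orders, such that for every ultrafilter $\U$
\[
\varphi\in\Th(\U)\quad\text{if and only if}\quad L(\U)\models\varphi_{r_\U(p)}.
\]
\end{theorem}

\noindent
The argument has four steps:
\begin{enumerate}[label=\arabic*.]
\item We record how a word looks around almost every position. For this we use a finite chain of nested partitions and a finite \emph{description}, which lists the semigroup values of the pieces between consecutive partitions.
\item We show that when a set is added to the word, the chain can be extended to one that describes the new word. The number of new partitions is bounded in advance.
\item We show conversely that every formally correct extension of the description is produced by some set, and that the levels of the new partitions can be prescribed freely.
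\item Hence a set quantifier turns into a finite disjunction and a block of first-order quantifiers over $L(\U)$. For a sentence the initial chain is given by a residue class.
\end{enumerate}

We begin with two ways of inserting a chain between two partitions.

\subsection*{Chains of partitions}

\begin{lemma}[prescribed levels]\label{lem:chain}
Let $X\subseteq Y$ and $X<Y$, where $X$ may be improper. Let $\lambda_0=[X]$, and let $\lambda_1,\dots,\lambda_k\in L(\U)$ satisfy $\lambda_0\le\lambda_1\le\dots\le\lambda_k=[Y]$. For each $i$ with $\lambda_{i-1}=\lambda_i$ let a set $J_i\subseteq\{\mathrm{left},\mathrm{right}\}$ be given.

Then there are partitions
\[
X=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_k=Y,\qquad [Y_i]=\lambda_i,
\]
such that, whenever $\lambda_{i-1}=\lambda_i$, for almost all $n$ the block $Y_{i-1}(n)$ extends beyond $Y_i(n)$ exactly on the sides in $J_i$.
\end{lemma}
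\begin{proof}
We use induction on $k$. For $k=1$ there is nothing to prove, so let $k>1$. Let $B$ be the set of all $n$ such that $Y(n)$ is neither the first nor the last $Y$-block in $X(n)$. By Lemma~\ref{lem:basic}(c) we have $B\in\U$.

Suppose that $\lambda_0=\lambda_1$. In every $X$-block that meets $B$, cut off the first $Y$-block if $\mathrm{left}\in J_1$, and the last $Y$-block if $\mathrm{right}\in J_1$. The resulting partition $Y_1$ agrees with $X$ on $B$ and satisfies the requirement for $i=1$. Apply the induction hypothesis to $Y_1\subseteq Y$.

Suppose next that $\lambda_{k-1}=\lambda_k$. Number the $Y$-blocks consecutively. Shrink $B$ to a union $B'\in\U$ of $Y$-blocks whose numbers are congruent modulo $3$. Merge each $Y$-block in $B'$ with its neighbours on the sides in $J_k$. The merged intervals are pairwise disjoint, and each lies in one $X$-block. So we obtain a partition $Y_{k-1}$ between $X$ and $Y$. It agrees with $Y$ on $B'$ and satisfies the requirement for $i=k$. Apply the induction hypothesis to $X\subseteq Y_{k-1}$.

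In the remaining case $\lambda_0<\lambda_1<\lambda_k$. Lemma~\ref{lem:basic}(b) gives $Y_1$ of level $\lambda_1$ between $X$ and $Y$, and we apply the induction hypothesis to $Y_1\subseteq Y$.
\end{proof}

Let $h\colon\Sigma^+\to S$ be a morphism into a finite semigroup. We write $S^1$ for $S$ with a \emph{new} identity $1$ adjoined, and let $h$ send the empty word to $1$. Given $w\in\Sigma^\omega$, the \emph{value} of a finite interval is the image under $h$ of the corresponding factor of $w$. An interval has value $1$ if and only if it is empty.

Simon's theorem \cite{Simon} states that every non-empty finite word has a factorization tree of height at most $9|S|$. Here the leaves are the letters, and every inner node either has two children or has children that all have the same idempotent value. We need it in the following form.

\begin{lemma}[factorization forests]\label{lem:simon}
Let $H=9|S|$, let $w\in\Sigma^\omega$ and let $X\subseteq Y$ be proper partitions. There is a chain $X=Y_0\subseteq\dots\subseteq Y_H=Y$ such that every $Y_{i-1}$-block consists either of at most two $Y_i$-blocks, or of $Y_i$-blocks that all have the same idempotent value.
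\end{lemma}
\begin{proof}
Regard each $X$-block as a word whose letters are the values of its $Y$-blocks, and choose a factorization tree for it. Let $Y_i$ be the set of left endpoints of the nodes of depth at most $i$ in these trees.
\end{proof}

\subsection*{Descriptions}

\begin{definition}[description]\label{def:desc}
Let $h\colon\Sigma^+\to S$ be as above. Consider a tuple
\[
D=(s;\,d_2,\dots,d_m;\,c),\qquad m\ge1,
\]
where $s\in S$, $c\in\Sigma$, and each $d_j$ is either the symbol $*$ or a pair $(a_j,b_j)\in S^1\times S^1$. An index $j$ is \emph{steep} if $j=1$ or $d_j=*$. Otherwise it is \emph{flat}. Put
\[
t_m=h(c),\qquad
t_{j-1}=\begin{cases}t_j&\text{if $j\ge2$ is steep,}\\ a_jt_jb_j&\text{if $j$ is flat.}\end{cases}
\]
We call $D$ a \emph{description over $h$} of length $m$ if $t_j$ is idempotent for all steep $j$ and $st_1=s$.

A chain $\{0\}=X_0\subseteq X_1\subseteq\dots\subseteq X_m=\Nat$, with $X_1$ proper, \emph{realizes} $D$ in $w\in\Sigma^\omega$ if the following holds.
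\begin{enumerate}[label=(D\arabic*)]
\item The first $X_1$-block has value $s$, and all other $X_1$-blocks have value $t_1$.
\item If $j$ is flat then $X_{j-1}\equiv X_j$, and for almost all $n$ the parts of $X_{j-1}(n)$ to the left and to the right of $X_j(n)$ have the values $a_j$ and $b_j$.
\item If $j\ge2$ is steep then $X_{j-1}<X_j$, and for almost all $n$ every $X_j$-block in $X_{j-1}(n)$ has value $t_j$.
\item $w(n)=c$ for almost all $n$.
\end{enumerate}
\end{definition}

We now examine the effect of adding one set. Let $\Sigma'=\Sigma\times\{0,1\}$, and let $h'\colon(\Sigma')^+\to S'$ be a morphism into a finite semigroup. For words $u$ over $\Sigma$ and $z$ over $\{0,1\}$ of equal length, let $u\otimes z$ be the corresponding word over $\Sigma'$. Let $S$ be the semigroup of non-empty subsets of $S'$ under the elementwise product, and define a morphism $h\colon\Sigma^+\to S$ by
\begin{equation}\label{eq:power}
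h(u)=\{h'(u\otimes z)\mid z\in\{0,1\}^{|u|}\}.
\end{equation}
If $a=1$ is the adjoined identity of $S^1$, then $a'\in a$ is to mean $a'=1$. Put $H=9|S'|$. Primed letters always refer to $h'$.

\begin{definition}[refinement]\label{def:ref}
Let $D$ be a description over $h$ of length $m$. A \emph{refinement} of $D$ is a description $D'=(s';d'_2,\dots,d'_\ell;c')$ over $h'$ with $\ell\le(H+1)m$, together with indices $0=i_0<i_1<\dots<i_m=\ell$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item $s'\in s$ and $c'\in\{c\}\times\{0,1\}$.
\item If $j$ is flat in $D$, then $i_j=i_{j-1}+1$, the index $i_j$ is flat in $D'$, and $a'_{i_j}\in a_j$ and $b'_{i_j}\in b_j$.
\item If $j$ is steep in $D$ and $i_{j-1}<i\le i_j$, then $t'_i\in t_j$ in case $i$ is steep in $D'$, and $a'_i,b'_i\in t_j\cup\{1\}$ in case $i$ is flat in $D'$.
\end{enumerate}
Levels $\lambda'_1,\dots,\lambda'_\ell\in L(\U)$ are \emph{admissible} for this refinement over $\lambda_1,\dots,\lambda_m$ if
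\[
\lambda'_{i_j}=\lambda_j\ \ (1\le j\le m),\qquad
\lambda'_{i-1}=\lambda'_i\ \ (i\text{ flat}),\qquad
\lambda'_{i-1}<\lambda'_i\ \ (i\ge2\text{ steep}).
\]
\end{definition}

A description has finitely many refinements, and they can be listed effectively. In the next two propositions we fix $\U$, a word $w\in\Sigma^\omega$, and a chain $(X_j)_{j\le m}$ that realizes $D$ in $w$. We put $\lambda_j=[X_j]$.

\begin{proposition}\label{pro:forth}
For every $z\in\{0,1\}^\omega$ there are a refinement $D'$ of $D$ and a chain realizing $D'$ in $w\otimes z$ whose levels are admissible over $\lambda_1,\dots,\lambda_m$.
\end{proposition}
\begin{proof}
Colour each pair $x<y$ of non-zero elements of $X_1$ by the $h'$-value of $[x,y)$ in $w\otimes z$. Ramsey's theorem gives a homogeneous set $x_0<x_1<\cdots$, and its colour $e_1$ is idempotent. Let $Y_1=\{0,x_1,x_2,\dots\}$. The $h'$-value $s'$ of the first $Y_1$-block satisfies $s'e_1=s'$. All other $Y_1$-blocks have $h'$-value $e_1$.

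Apply Lemma~\ref{lem:simon}, for $h'$ and $w\otimes z$, to $Y_1\subseteq X_1$ and to $X_{j-1}\subseteq X_j$ for every steep $j\ge2$. Insert nothing at the flat indices of $D$. We obtain a chain
\[
\{0\}=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_\ell=\Nat,\qquad Y_{i_j}=X_j,\qquad \ell\le(H+1)m.
\]

Let $c'$ be the letter of $w\otimes z$ at almost all positions. If $i\ge2$ and $Y_{i-1}\equiv Y_i$, declare $i$ flat. Let $a'_i,b'_i$ be the $h'$-values that the two parts of $Y_{i-1}(n)\setminus Y_i(n)$ have for almost all $n$. If $i\ge2$ and $Y_{i-1}<Y_i$, declare $i$ steep. Such a step comes from Lemma~\ref{lem:simon}. By Lemma~\ref{lem:basic}(c), for almost all $n$ the block $Y_{i-1}(n)$ contains at least three $Y_i$-blocks. Hence there is an idempotent $e_i$ which, for almost all $n$, is the $h'$-value of all $Y_i$-blocks in $Y_{i-1}(n)$.

This defines a tuple $D'$, and with it the elements $t'_i$. By downward induction on $i\ge1$, the block $Y_i(n)$ has $h'$-value $t'_i$ for almost all $n$. This is clear for $i=\ell$, and it passes from $i$ to $i-1$ if $i$ is flat. If $i\ge2$ is steep, then $Y_i(n)$ is one of the blocks of value $e_i$. So $e_i=t'_i$, and $Y_{i-1}(n)$ has this value too. For the same reason $e_1=t'_1$. Therefore $D'$ is a description and the chain $(Y_i)$ realizes it. The levels of the chain are admissible by construction.

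It remains to check (R1)--(R3). By \eqref{eq:power} the $h'$-value of an interval belongs to its $h$-value. This gives (R2). The first $Y_1$-block consists of the first $X_1$-block and further $X_1$-blocks. As $st_1=s$, its $h$-value is $s$, and (R1) follows.

For (R3) let $j$ be steep and $i_{j-1}<i\le i_j$. For almost all $n$, each of the intervals whose $h'$-values are $t'_i$, resp.\ $a'_i$ and $b'_i$, is either empty or a union of consecutive $X_j$-blocks in $X_{j-1}(n)$. If $j=1$ it avoids the first $X_1$-block. By (D1) or (D3), and since $t_j$ is idempotent, such a non-empty interval has $h$-value $t_j$.
\end{proof}

\begin{proposition}\label{pro:back}
Let $D'$ be a refinement of $D$, and let $\lambda'_1,\dots,\lambda'_\ell$ be admissible over $\lambda_1,\dots,\lambda_m$. Then there are $z\in\{0,1\}^\omega$ and a chain with the levels $\lambda'_1,\dots,\lambda'_\ell$ that realizes $D'$ in $w\otimes z$.
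\end{proposition}
\begin{proof}
We first choose the chain. Put $\lambda'_0=-\infty$. For every steep index $j$ of $D$, apply Lemma~\ref{lem:chain} to $X_{j-1}\subseteq X_j$ and the levels $\lambda'_{i_{j-1}},\dots,\lambda'_{i_j}$. By admissibility, $\lambda'_{i-1}=\lambda'_i$ holds exactly for the flat $i$. For these we put $\mathrm{left}$ into $J_i$ if $a'_i\ne1$, and $\mathrm{right}$ if $b'_i\ne1$. We obtain a chain $(Y_i)_{i\le\ell}$ with $[Y_i]=\lambda'_i$ and $Y_{i_j}=X_j$.

Choose $A\in\U$ with the following properties:
\begin{itemize}
\item $A$ is disjoint from the first $Y_1$-block,
\item every $n\in A$ satisfies the conditions that (D2)--(D4) for $D$ and Lemma~\ref{lem:chain} assert for almost all $n$,
\item $Y_{i-1}$ and $Y_i$ agree on $A$ for every flat $i$.
\end{itemize}
Call a block \emph{active} if it meets $A$. If $i$ is flat, then an active $Y_{i-1}$-block contains exactly one active $Y_i$-block.

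Start with the $Y_0$-block $\Nat$, and for $i=1,\dots,\ell$ split each active $Y_{i-1}$-block into its active $Y_i$-blocks and the rest. This divides $\Nat\setminus A$ into finite intervals of two kinds. To each of them we assign a \emph{target}.
\begin{enumerate}[label=(\roman*)]
\item For steep $i$ we have the inactive $Y_i$-blocks inside active $Y_{i-1}$-blocks. Their target is $t'_i$, except that the first $Y_1$-block has target $s'$.
\item For flat $i$ we have the non-empty parts of an active $Y_{i-1}$-block to the left and to the right of its active $Y_i$-block. Their targets are $a'_i$ and $b'_i$.
\end{enumerate}
In (ii) the left part is empty exactly if $a'_i=1$, and the right part exactly if $b'_i=1$. This follows from the choice of $J_i$, or from (D2) and (R2) if the step is a flat step of $D$.

We claim that the target of each interval belongs to its $h$-value. The first $Y_1$-block has $h$-value $s$, so (R1) applies to it. Consider any other interval, arising at an index $i$ with $i_{j-1}<i\le i_j$. If $j$ is flat, the claim follows from (D2) and (R2). If $j$ is steep, the interval is a non-empty union of consecutive $X_j$-blocks inside $X_{j-1}(n)$ for some $n\in A$. If $j=1$ it avoids the first $X_1$-block. So its $h$-value is $t_j$. Its target is not $1$, and hence lies in $t_j$ by (R3).

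By the claim and \eqref{eq:power} we can define $z$ on each of these intervals so that its $h'$-value is its target. For $n\in A$ we have $w(n)=c$, and we choose $z(n)$ with $(c,z(n))=c'$.

Now every active $Y_i$-block with $i\ge1$ has $h'$-value $t'_i$, by downward induction on $i$. For $i=\ell$ this is the choice of $z$ on $A$. If $i$ is flat, an active $Y_{i-1}$-block has value $a'_it'_ib'_i=t'_{i-1}$. If $i\ge2$ is steep, all $Y_i$-blocks in an active $Y_{i-1}$-block have the idempotent value $t'_i=t'_{i-1}$, whether they are active or not. Likewise all $Y_1$-blocks but the first have value $t'_1$. Hence (D1)--(D4) hold for $D'$, with $A$ as witness.
\end{proof}

The two propositions yield the version of Theorem~\ref{thm:main} with free variables.

\begin{proposition}\label{pro:formulas}
Given a formula $\varphi(Z_1,\dots,Z_k)$, one can compute a morphism $h$ from $(\{0,1\}^k)^+$ into a finite semigroup and, for each description $D$ over $h$ of length $m$, a first-order formula $\varphi^D(x_1,\dots,x_m)$ with the following property. For every ultrafilter $\U$, every word $w$ and every chain $(X_j)_{j\le m}$ realizing $D$ in $w$,
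\[
\varphi\text{ holds of $w$ in }(\Nat,<,\U)\quad\text{if and only if}\quad L(\U)\models\varphi^D([X_1],\dots,[X_m]).
\]
\end{proposition}
\begin{proof}
We use induction on $\varphi$.

For an atomic formula let $h(u)$ be the set of subsequences of $u$ of length at most $2$. Since $h(uv)$ is determined by $h(u)$ and $h(v)$, this is a morphism into a finite semigroup. By (D1) and $st_1=s$, arbitrarily long initial segments of $w$ have value $s$. So $s$ is the set of all subsequences of $w$ of length at most $2$, and it decides $Z_i\subseteq Z_j$ and $Z_i\lhd Z_j$. The letter $c$ decides $Z_i\in\U$. We let $\varphi^D$ be a true or a false formula accordingly.

For a negation we keep $h$ and negate $\varphi^D$. For a conjunction we take the product of the two morphisms. A description over the product projects to a description over each factor, and a chain realizing it realizes both projections. So we take the conjunction of the two formulas belonging to the projections.

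Let $\varphi$ be $\exists Z_{k+1}\,\psi$ and let $h'$ be the morphism for $\psi$. Define $h$ by \eqref{eq:power}. Let $\varphi^D(x_1,\dots,x_m)$ be the disjunction, over all refinements $D'$ of $D$, of
\[
\exists y_1\dots\exists y_\ell\,\big(y_1,\dots,y_\ell\text{ are admissible over }x_1,\dots,x_m\ \wedge\ \psi^{D'}(y_1,\dots,y_\ell)\big).
\]
If $\psi$ holds of some $w\otimes z$, then Proposition~\ref{pro:forth} and the induction hypothesis show that one of the disjuncts is true. If one of the disjuncts is true, then Proposition~\ref{pro:back} and the induction hypothesis give a $z$ such that $\psi$ holds of $w\otimes z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{pro:formulas} with $k=0$. The alphabet has a single letter $c$. Compute $p\ge1$ such that $h(c^p)$ is idempotent. For $r<p$ put
\[
D_r=\big(h(c^{r+p});\ (1,h(c^{p-1}));\ c\big).
\]
This is a description with $t_1=h(c^p)$. Suppose that $r_\U(p)=r$, and let
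\[
X_1=\{0,\ r+p,\ r+2p,\ \dots\},\qquad X_2=\Nat.
\]
Then $X_1\in\U$. Hence $X_1\equiv X_2$, and $X_1(n)=[n,n+p)$ for almost all $n$. So this chain realizes $D_r$ in $c^\omega$, and both of its levels are $\top$. Let $\varphi_r$ be the sentence saying that the greatest element $x$ satisfies $\varphi^{D_r}(x,x)$.
\end{proof}

\subsection*{Realizing linear orders}

To decide which sentences hold for all ultrafilters we have to know which orders occur.

\begin{theorem}[Realization]\label{thm:real}
Assume $\CH$. Let $M$ be a linear order with a greatest element $\top$, which is either finite or $\aleph_1$-saturated of cardinality $\aleph_1$. Let $\V$ be an ultrafilter. Then there is an ultrafilter $\U$ with $L(\U)\cong M$ and $r_\U=r_\V$.
\end{theorem}

We identify a number $q$ with $\{0,\dots,q-1\}$ and view $q^k$, ordered lexicographically, as the set of leaves of a tree. For $l\le k$ let $E_l$ be the relation of having the same first $l$ coordinates. An \emph{$n$-branching subtree} is obtained by keeping $n$ successors of each inner node that is kept, starting at the root.

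\begin{lemma}\label{lem:canon}
For all $k$ and $n\ge2$, every sufficiently large $q$ has the following property. Given a $2$-colouring of $q^k$ and a division of $q^k$ into intervals, there is an $n$-branching subtree on whose leaves the colouring is constant and the division induces one of $E_0,\dots,E_k$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. For $k>0$ apply the induction hypothesis below each of the $q$ successors of the root. If $q\ge4kn^2$, then $2n^2$ of the resulting subtrees have the same colour and carry the same relation $E_l$, where $1\le l\le k$.

If $l>1$, each of these subtrees meets at least two intervals of the division. After discarding every second subtree, no interval meets two of the remaining ones. Any $n$ of them give $E_l$. If $l=1$, each subtree lies in a single interval. Then $n$ of them lie in the same interval or $n$ of them lie in distinct intervals, which gives $E_0$ or $E_1$.
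\end{proof}

Let $F=\{i_0<\dots<i_k\}\subseteq M$, and let a partition $X_i$ be given for each $i\in F$. An \emph{$(F,n)$-tree} is the range of a strictly increasing map $\tau\colon n^k\to\Nat$ such that for all $l\le k$
\[
X_{i_l}(\tau(\sigma))=X_{i_l}(\tau(\sigma'))\quad\text{if and only if}\quad\sigma\mathrel{E_l}\sigma'.
\]
An $(F,n)$-tree contains an $(F',n')$-tree whenever $\emptyset\ne F'\subseteq F$ and $1\le n'\le n$. To see this, let the $l$-th coordinate vary below $n'$ if $i_l\in F'\setminus\{\min F'\}$, and set the other coordinates to $0$.

A \emph{system} consists of a countable set $K\subseteq M$ containing $\top$, partitions $(X_i)_{i\in K}$, and a set $A\subseteq\Nat$. We require that for every finite non-empty $F\subseteq K$ and every $n\ge2$ the set $A$ contains $(F,n)$-trees with arbitrarily large minimum. A system \emph{extends} another one if its set $K$ includes the old one, the old partitions are unchanged, and its set $A$ is contained in the old one up to a finite set.

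\begin{lemma}\label{lem:ext}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Let $B\subseteq\Nat$ and let $R$ be a partition. Every system has an extension in which $A\subseteq B$ or $A\cap B=\emptyset$, and in which $R$ agrees on $A$ with some $X_j$.
\item Let $j\in M$. Every system has an extension with $j\in K$.
\item Every sequence of systems indexed by $\Nat$, in which each extends the previous one, has a common extension.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b) write $K$ as an increasing union of finite sets $F_n\ni\top$, $n\ge2$.

(a) By Lemma~\ref{lem:canon} we can choose $(F_n,n)$-trees $T_n\subseteq A$ and $j_n\in F_n$ such that $T_n$ lies in $B$ or in its complement, and $R$ agrees with $X_{j_n}$ on $T_n$. We choose $T_{n+1}$ to the right of all blocks of $R$ and of the $X_i$, $i\in F_n$, that meet $T_n$. Pass to an infinite set $I$ of indices for which the $T_n$ lie on the same side of $B$ and the sequence $(j_n)$ is constant or strictly monotone. Replace $A$ by $\bigcup_{n\in I}T_n$. The result is still a system.

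If $j_n=j$ for all $n\in I$, then $R$ agrees with $X_j$ on the new set $A$, and we are done. Otherwise $M$ is infinite, and every $i\in K$ is eventually below or eventually above the $j_n$, $n\in I$. The corresponding inequalities $i<x$ and $x<i$ are finitely satisfiable. By saturation some $j\in M$ satisfies all of them, and $j\notin K$. Add $j$ to $K$ and put $X_j=R$.

We check that this is a system. Let $F$ be a finite subset of the old set $K$. For large $n\in I$ we have $F\subseteq F_n$, and $j_n$ has the same position relative to $F$ as $j$. The tree $T_n$ contains an $(F\cup\{j_n\},n)$-tree. Since $R$ agrees with $X_{j_n}$ on $T_n$, this is also an $(F\cup\{j\},n)$-tree.

(b) Let $j\notin K$. We choose finite sets $T_n\subseteq A$, each to the right of the previous one, together with a division of $T_n$ into intervals. Write $F_n=\{i_0<\dots<i_k\}$ and note that $j<i_k=\top$.

If $i_{l-1}<j<i_l$ for some $l\ge1$, take an $(F_n,n^2)$-tree in $A$. Restrict all coordinates except the $l$-th to values below $n$, and read the $l$-th as two digits in base $n$. This gives a set $T_n$ indexed by $n^{k+1}$. We divide it according to the first $l$ of the new coordinates.

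If $j<i_0$, let $T_n$ be the union of $n$ many $(F_n,n)$-trees in $A$, placed one after the other so that no block of any $X_i$, $i\in F_n$, meets two of them. A new first coordinate numbers these trees. In this case the division of $T_n$ has a single class.

Let $X_j$ consist of $0$ and the least elements of all classes of all $T_n$. Then each $T_n$ is an $(F_n\cup\{j\},n)$-tree. So we obtain a system by adding $j$ to $K$ and keeping $A$.

(c) Let the $n$-th system have the sets $K_n$ and $A_n$. Write $K=\bigcup_nK_n$ as an increasing union of finite non-empty sets $F_n\subseteq K_n$. For $n\ge2$ choose an $(F_n,n)$-tree $T_n\subseteq A_0\cap\dots\cap A_n$ with $\min T_n>n$. Take $A=\bigcup_nT_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Choose an infinite set $A_0$ that is contained, up to a finite set, in each class $p\Nat+r_\V(p)$. With $K_0=\{\top\}$ and $X_\top=\Nat$ it forms a system, because a $(\{\top\},n)$-tree is a single point.

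By $\CH$ we can list all sets $B$, all partitions $R$ and all $j\in M$ in length $\omega_1$. We build a chain of systems of length $\omega_1$, with sets $K_\alpha$ and $A_\alpha$. At successor steps we treat the listed objects by Lemma~\ref{lem:ext}(a) and (b), and at limit steps we use (c). Put
\[
\U=\{B\mid A_\alpha\setminus B\text{ is finite for some }\alpha<\omega_1\}.
\]
This is an ultrafilter with $r_\U=r_\V$. A partition $X_i$ has been chosen for every $i\in M$, and every partition is equivalent to some $X_i$.

Let $i<j$ in $M$. Every member of $\U$ contains an $(\{i,j\},2)$-tree, that is, two points in the same $X_i$-block and in different $X_j$-blocks. So $X_j\not\le X_i$, and $X_i<X_j$ by Lemma~\ref{lem:basic}(a). Hence $i\mapsto[X_i]$ is an isomorphism from $M$ onto $L(\U)$.
\end{proof}

We can now answer the decision problem, both for a single ultrafilter and for the class of all ultrafilters. Recall that $\U$ is a \emph{Q-point} if for every partition some member of $\U$ meets each block at most once. In our terms this says that $L(\U)$ has a single element.

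\begin{theorem}[Decidability]\label{thm:dec}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item $\Th(\U)=\Th(\V)$ if and only if $r_\U=r_\V$ and the orders $L(\U)$ and $L(\V)$ are elementarily equivalent. The theory $\Th(\U)$ is Turing equivalent to the join of $r_\U$ and the first-order theory of $L(\U)$.
\item If there is a Q-point, then there is an ultrafilter $\U$ such that $\Th(\U)$ is decidable.
\item There is a decidable set $\Gamma$ of sentences that is contained in every $\Th(\U)$ and that, under $\CH$, equals $\bigcap_\U\Th(\U)$. If $\ZFC$ is consistent, then $\varphi\in\Gamma$ if and only if $\ZFC$ proves that $\varphi$ holds for all ultrafilters.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) One direction of each claim is Theorem~\ref{thm:main}. The other follows from the uniform definability of $L(\U)$ and of the residues.

(b) Let $\V$ be a Q-point, let $g(n)=(n+1)!$ and put $\U=g(\V)$. Then $r_\U$ is identically $0$, and $L(\U)$ has one element by Lemma~\ref{lem:basic}(d). Now apply (a).

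(c) Let $\Gamma$ consist of those $\varphi$ for which all the sentences $\varphi_0,\dots,\varphi_{p-1}$ of Theorem~\ref{thm:main} hold in every linear order with a greatest element. The first-order theory of the class of all linear orders is decidable by a theorem of Ehrenfeucht, see \cite{LL}. So $\Gamma$ is decidable. By Theorem~\ref{thm:main} it is contained in every $\Th(\U)$.

Assume $\CH$ and let $\varphi\notin\Gamma$. Then some $\varphi_r$ fails in a linear order with a greatest element. Under $\CH$ every infinite structure for a countable language is elementarily equivalent to a saturated one of cardinality $\aleph_1$, see \cite[Section~5.1]{CK}. So $\varphi_r$ fails in an order $M$ as in Theorem~\ref{thm:real}. Choose $\V$ with $p\Nat+r\in\V$. The resulting ultrafilter $\U$ does not satisfy $\varphi$.

All of this is proved in $\ZFC$, and $\ZFC$ verifies each run of the decision procedure. Thus for $\varphi\in\Gamma$ it proves that $\varphi$ holds for all ultrafilters. For $\varphi\notin\Gamma$ the theory $\ZFC+\CH$ proves the negation of this statement, and $\ZFC+\CH$ is consistent if $\ZFC$ is.
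\end{proof}

\begin{remark}
The order $L(\U)$ can be a source of undecidability by itself. Let $\eta$ be the order type of the rationals and let $P$ be any set of integers $\ge2$. The order $\sum_{n\in P}(\eta+n)+\eta+1$ has a maximal run of exactly $n\ge2$ consecutive elements if and only if $n\in P$. So under $\CH$ there are continuum many theories $\Th(\U)$ with $r_\U=0$.
\end{remark}

\begin{remark}\label{rem:open}
Q-points exist if $\operatorname{cov}(\mathcal M)=\mathfrak d$ \cite{Canjar}. This covers $\CH$, Martin's axiom and $\mathfrak d=\aleph_1$. In Laver's model there are none \cite{Miller}. There the sentence ``$\U$ is not a Q-point'' holds for all ultrafilters although it is not in $\Gamma$. Hence $\CH$ cannot simply be dropped from Theorem~\ref{thm:real} or Theorem~\ref{thm:dec}(c).

We do not know whether the hypothesis of Theorem~\ref{thm:dec}(b) can be dropped. By Theorem~\ref{thm:dec}(a) and Lemma~\ref{lem:basic}(d), this is the same as asking whether $\ZFC$ proves that some $L(\U)$ has a decidable first-order theory.
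\end{remark}

\appendix
\section{Invariant formulas and quantifiers over ultrafilters}

We add two results on varying the ultrafilter. Call a formula \emph{invariant} if, for each assignment to its free variables, its truth value is the same for all ultrafilters.

\begin{theorem}
Every invariant formula defines an $\omega$-regular language. It is therefore equivalent to a formula that does not mention $\U$.
\end{theorem}
\begin{proof}
Let $\varphi$ be invariant, let $h$ be the morphism from Proposition~\ref{pro:formulas}, and fix an ultrafilter $\V$. For each description of the form $D=(s;(1,b);c)$ consider the $\omega$-regular language
\[
W_D=h^{-1}(s)\,\big(c\,h^{-1}(b)\big)^\omega.
\]
Every word $w$ belongs to some $W_D$. Indeed, colour each pair $0<x<y$ by $w(x)$ and the value of $[x+1,y)$. Take an infinite homogeneous set, let $(c,b)$ be its colour, and let $s$ be the value of the initial segment below its second element. Then $h(c)b$ is idempotent and $s\,h(c)b=s$.

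Suppose that $w\in W_D$, and let $g(0)<g(1)<\cdots$ be the positions at which the factors from $c\,h^{-1}(b)$ begin. Put $\U=g(\V)$. The chain with $X_1=\{0,g(0),g(1),\dots\}$ and $X_2=\Nat$ realizes $D$ in $w$, and both of its levels are $\top$. By invariance, Proposition~\ref{pro:formulas} and Lemma~\ref{lem:basic}(d), the formula $\varphi$ holds of $w$ if and only if $L(\V)\models\varphi^D(\top,\top)$. This condition depends only on $D$. So $\varphi$ defines a union of some of the finitely many languages $W_D$.
\end{proof}

\begin{theorem}
The monadic theory of $(\Nat,<)$ with quantifiers over ultrafilters is undecidable.
\end{theorem}
\begin{proof}
By \cite{BDGPS} and \cite{BPT}, the monadic theory of $(\Nat,<)$ becomes undecidable if one adds the predicate ``the distances between consecutive elements of $Z$ are unbounded''. This predicate is false for finite $Z$ and is unaffected by adding $0$ to $Z$. So it suffices to show that a partition $X$ has blocks of unbounded length if and only if $X<\Nat$ with respect to some ultrafilter.

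If the lengths are bounded, then $X\equiv\Nat$ for every ultrafilter by Lemma~\ref{lem:basic}(c). Suppose they are unbounded. Then the sets that meet each block at most once generate a proper ideal, and this ideal contains all finite sets. With respect to any ultrafilter disjoint from it we have $X<\Nat$.
\end{proof}

\end{document}
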